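\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\NN}{\mathcal N}

\begin{document}

\title{Exact eigenvalue distributions for product real and quaternion Wishart matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $X_{r,s}$ be a product of $r$ Gaussian matrices and $s$ inverse Gaussian matrices. For complex entries the eigenvalues of
$X_{r,s}^\dagger X_{r,s}$ form a determinantal process, but the group integral behind this fact has no real or quaternion
counterpart. We show that in these two cases the generating function for the number of eigenvalues in $(0,x)$ is nevertheless a
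single Pfaffian, for every matrix size and any number of factors. Its entries are explicit one- and two-fold Mellin--Barnes
integrals. This gives the exact distribution of each individual singular value, and the exact density. The hard edge limit, and
the limit in which the number of factors is proportional to the matrix size, are computed in terms of Fredholm determinants. The
derivation rests on a new matrix beta integral, taken over the positive matrices $W$ for which $\mathbb I-W$ has a prescribed
signature.
\end{abstract}

\section{Introduction}
Let $G$ be an $(N+\nu)\times N$ Gaussian matrix with real $(\beta=1)$, complex $(\beta=2)$ or quaternion $(\beta=4)$ entries, and
put $\theta=\beta/2$. The eigenvalue PDF of the Wishart matrix $G^\dagger G$ is proportional to
$$
\prod_{l=1}^N x_l^{\theta(\nu+1)-1}e^{-x_l}\prod_{1\le j<k\le N}|x_k-x_j|^\beta .
$$
All three cases are exactly solvable, by determinants for $\beta=2$ and by Pfaffians for $\beta=1,4$ \cite{Fo10}. The real case is
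the one met in multivariate statistics and numerical analysis, where a basic result is Edelman's law for the smallest eigenvalue
\cite{Ed88}. A recent survey of the hard edge is \cite{FRS26}.

Our subject is the product Wishart matrix $X_{r,s}^\dagger X_{r,s}$, where
\begin{equation}\label{X}
X_{r,s}=G_r\cdots G_1(\tilde G_s\cdots\tilde G_1)^{-1},\qquad r+s\ge1 .
\end{equation}
The factors are independent $N\times N$ matrices, with PDFs proportional to
$$
(\det G_l^\dagger G_l)^{\theta\nu_l}e^{-\Tr G_l^\dagger G_l},\qquad
(\det\tilde G_l^\dagger\tilde G_l)^{\theta\mu_l}e^{-\Tr\tilde G_l^\dagger\tilde G_l},\qquad \nu_l,\mu_l\ge0 .
$$
Zero parameters give square Gaussian factors, and integer parameters reproduce the singular values of products of rectangular
ones \cite{IK14}. In the quaternion case each eigenvalue is counted once, also in $\det$ and $\Tr$.

For $\beta=2$ this model is solved. The determinantal structure for $s=0$ is due to Akemann, Kieburg and Wei \cite{AKW13} and
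Akemann, Ipsen and Kieburg \cite{AIK13}, and the Meijer $G$-kernel at the hard edge is due to Kuijlaars and Zhang \cite{KZ14}.
Forrester \cite{Fo14} extended both to general $s$. The limit of many factors was computed in \cite{ABK19,LWW23}.

These works all depend on the Harish-Chandra/Itzykson--Zuber integral, or an equivalent determinant formula for spherical
functions. No such formula is available for $\beta=1,4$, and the real and quaternion problems have remained open; see the review
\cite{AI15}. There are Pfaffian formulas for the eigenvalues of the non-Hermitian product itself \cite{IK14,FI16}. For the singular
values there are supermatrix integral representations of generating functions \cite{Ki15}, and formulas for moments based on Jack
and Macdonald polynomials \cite{GM20,Ah22}. Beyond the classical Laguerre and Jacobi cases $r,s\le1$, we know of no explicit formula
at general $N$ for the density or for the distribution of any one singular value.

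In this paper we obtain both. Let $x_1<\dots<x_N$ be the eigenvalues of $X_{r,s}^\dagger X_{r,s}$, and let $\NN(x)$ be the number of
them in $(0,x)$. Since $x_k\ge x$ precisely when $\NN(x)<k$, the generating function $\langle\xi^{\NN(x)}\rangle$ determines the
distribution of every $x_k$. Our main results, Propositions \ref{Preal} and \ref{Pquat}, have the form
\begin{equation}\label{main}
\langle\xi^{\NN(x)}\rangle=
\begin{cases}
\Pf\big[B+(\xi^2-1)D+(\xi-1)(\alpha\omega^T-\omega\alpha^T)\big],&\beta=1,\\[1mm]
\Pf\big[\tilde B+(\xi-1)\tilde D\big]\big/\Pf\tilde B,&\beta=4 .
\end{cases}
\end{equation}
The matrices $B$ and $\tilde B$ are elementary and have explicit inverses. The remaining entries are contour integrals in which
the model enters through the single function
\begin{equation}\label{Psi}
\Psi(u)=\prod_{l=0}^r\Gamma\big(u+\theta(\nu_l+1)\big)\prod_{l=0}^s\Gamma\big(\theta(N+\mu_l)-u\big),\qquad\nu_0=\mu_0:=0 .
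\end{equation}

The method never requires the eigenvalue PDF in closed form. The spherical transform of the ensemble factorizes, a fact
exploited for $\beta=2$ by Kieburg and K\"osters \cite{KK16}. We compute the spherical transform of the event $\NN(x)=p$, and pair
the two. The Pfaffian then comes from the Plancherel measure, in the spectral variables. Discrete weights of the same
type were shown to be Pfaffian by Borodin and Strahov \cite{BS09}.

Section 2 collects the harmonic analysis that we need, and Section 3 evaluates the required matrix beta integral. In Section 4
this gives an $N$-fold contour integral for the distribution of $\NN(x)$, which is reduced to (\ref{main}) in Section 5. The
scaled limits are the topic of Section 6.

\section{The spherical transform}
The facts in this section can be found in \cite[Chs.~VII and XIV]{FK94}. Let $\Omega$ be the cone of $N\times N$ positive definite
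matrices over the field in question, and let $K$ be the corresponding orthogonal, unitary or symplectic group. We call a function
on $\Omega$ invariant if it depends only on the eigenvalues. Put
$$
d=1+\theta(N-1),\qquad\rho_j=\theta(N-j),\qquad\Gamma_N(A)=\prod_{j=1}^N\Gamma(A-\rho_j).
$$
With $W_j$ the leading $j\times j$ block of $W$, and $z\in\mathbb C^N$, the power function and the spherical function are
$$
P_z(W)=\prod_{j=1}^N\Big(\frac{\det W_j}{\det W_{j-1}}\Big)^{z_j-\rho_j},\qquad\varphi_z(W)=\int_KP_z(kWk^\dagger)\,dk .
$$
For $R$ lower triangular, $P_z(RWR^\dagger)=P_z(RR^\dagger)P_z(W)$. The function $\varphi_z$ is symmetric in $z$, and
$|\varphi_z|\le\varphi_{\re z}$. With scalars added to $z$ componentwise,
\begin{gather}
\varphi_{z+c}(W)=\varphi_z(W)(\det W)^c,\qquad\varphi_z(W^{-1})=\varphi_{d-1-z}(W),\label{f1}\\
\int_K\varphi_z(gkWk^\dagger g^\dagger)\,dk=\varphi_z(gg^\dagger)\varphi_z(W).\label{f2}
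\end{gather}
We normalize the Lebesgue measure $dW$ so that Gindikin's gamma integral reads
\begin{equation}\label{gam}
\int_\Omega\varphi_z(W)e^{-\Tr W}\frac{dW}{\det W}=\prod_{j=1}^N\Gamma(z_j),\qquad\re z_j>0 .
\end{equation}
Writing $\det(\mathbb I+W)^a$ as a Laplace transform, and using (\ref{gam}) twice, shows that for real $a$ and $z$
\begin{equation}\label{beta2}
\int_\Omega\varphi_z(W)\det(\mathbb I+W)^a\frac{dW}{\det W}<\infty\qquad\text{if}\quad0<z_j<1-a-d .
\end{equation}

Contours below are vertical lines oriented upwards, and $[du]$ denotes $du/2\pi i$ in each variable. Define
$$
\Delta_\theta(u)=\prod_{i\ne j}\frac{\Gamma(\theta+u_i-u_j)}{\Gamma(u_i-u_j)} .
$$
Let $f$ be a continuous invariant PDF on $\Omega$, and put $\hat f(u)=\int f\varphi_u\,dW$. Harish-Chandra's inversion formula
states that
\begin{equation}\label{inv}
f(W)=c_N\int_{\re u_j=(d-1)/2}\hat f(u)\,\frac{\varphi_{-u}(W)}{\det W}\,\Delta_\theta(u)\,[du]
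\end{equation}
whenever $\hat f\Delta_\theta$ is integrable on this contour. Here $c_N$ depends only on $N$ and $\beta$.

The matrix $G_l^\dagger G_l$ has PDF proportional to $(\det W)^{\theta(\nu_l+1)-1}e^{-\Tr W}$, and the law of each factor in
(\ref{X}) is unchanged by left and right multiplication by $K$. Hence (\ref{f1})--(\ref{gam}) give, for $-\theta<\re u_j<\theta N$,
\begin{equation}\label{M}
\big\langle\varphi_u(X_{r,s}^\dagger X_{r,s})\big\rangle=\prod_{j=1}^N\frac{M(u_j)}{M(\rho_j)},\qquad
M(u):=\frac{\Psi(u)}{\Gamma(u+\theta)\Gamma(\theta N-u)} .
\end{equation}

\section{A matrix beta integral with prescribed signature}
Let $\Omega_q$ be the set of $W\in\Omega$ with $q$ eigenvalues greater than $1$ and $N-q$ less than $1$. We would like the
spherical transform of its indicator function. For this we insert a factor $|\det(\mathbb I-W)|^a$, and throughout we write
$$
A=a+d .
$$
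For $0<q<N$ the resulting integral is in general divergent. Convergence at zero and infinity needs $\re A<1$, while convergence
at the eigenvalue $1$ needs $\re a>-1$. So the first step is to regularize at $1$.

\subsection{Regularization}
Fix a small $\delta>0$, and let $S$ be the union of the discs $|y-x|<\delta x$, $x>0$. Call an invariant function $h$ admissible
if, as a symmetric function of the eigenvalues, it extends holomorphically to $S^N$. For $W$ with eigenvalues $x_j$ put
$$
h^*(W)=\sup\{|h(y)|:|y_j-x_j|<\delta x_j\},\qquad\|h\|_a=\int_\Omega h^*(W)\det(\mathbb I+W)^{\re a}\,dW .
$$
Let $\mathbb D=\mathbb C\setminus(-\infty,-1]$.

\begin{prop}\label{Preg}
For $a\in\mathbb D$ there is a linear functional $I_{q,a}$, defined on admissible $h$ with $\|h\|_a<\infty$, such that
\begin{equation}\label{bd}
|I_{q,a}[h]|\le C(a)\|h\|_a
\end{equation}
with $C(a)$ locally bounded, and
$$
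I_{q,a}[h]=\int_{\Omega_q}h(W)|\det(\mathbb I-W)|^a\,dW\qquad\text{for }\re a>-1 .
$$
If $\|h\|_{a_0}<\infty$ for some real $a_0$, then $I_{q,a}[h]$ is holomorphic on $\mathbb D\cap\{\re a<a_0\}$.
\end{prop}

\noindent Proof. \quad
In terms of the ordered eigenvalues, $dW$ becomes a multiple of $V(x)\,dx$, where $V(x)=\prod_{i<j}(x_j-x_i)^\beta$ is a polynomial.
Put $\eta=\delta/4$. Split the domain according to which variables are inner, meaning $|x_j-1|<\eta$, and which are outer.

Fix the outer variables. Then $hV$ is holomorphic in the inner ones on the polydisc $|x_j-1|<2\eta$. On this polydisc it is
bounded by $Ch^*(y)V(y)$, where $y$ is any point with the same outer coordinates whose inner coordinates lie in a fixed box of
ordered, mutually separated points of $(1-\eta/2,1+\eta/2)$. So the Taylor coefficient of $\prod(x_j-1)^{n_j}$ is at most
$Ch^*(y)V(y)(2\eta)^{-\sum n_j}$.

The inner domain is a product of two simplices, one on each side of $1$. On each we integrate term by term, using
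$$
\int_{0<t_1<\dots<t_k<\eta}\prod_{j=1}^kt_j^{a+n_j}\,dt
=\frac{\eta^{k(a+1)+n_1+\dots+n_k}}{\prod_{l=1}^k\big(l(a+1)+n_1+\dots+n_l\big)} .
$$
On compact subsets of $\mathbb D$ the denominators are bounded away from zero, uniformly in the $n_j$. The series therefore
converges geometrically on $\mathbb D$, and we use it to define the inner integral. For the outer variables,
$|1-x_j|^{\re a}\le C(1+x_j)^{\re a}$. Averaging the bound over the box and integrating over the outer variables gives (\ref{bd}),
and also the holomorphy. \hfill$\square$

\medskip
By (\ref{bd}), $I_{q,a}$ commutes with limits and with integrals over parameters whenever dominated convergence applies to $h^*$.
In particular $I_{q,a}[he^{-\epsilon\Tr W}]\to I_{q,a}[h]$ as $\epsilon\to0^+$.

Each leading minor of $k\,{\rm diag}(x)k^\dagger$ is a polynomial in $x$ with nonnegative coefficients. Indeed it is affine in each
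$x_j$, and its coefficients are determinants of positive semidefinite matrices. Moving each $x_j$ within its disc thus multiplies
the minor by $1+O(\delta)$. So $\varphi_z$ is admissible, and we can fix $\delta$ so small that
\begin{equation}\label{star}
\varphi_z^*\le Ce^{|z_1|+\dots+|z_N|}\varphi_{\re z}.
\end{equation}
The same $\delta$ will be used for all smaller matrix sizes.

\subsection{Evaluation}
By (\ref{beta2}) and (\ref{star}), the function
$$
J_q(z):=I_{q,a}[\varphi_z/\det W]
$$
is holomorphic and symmetric in the tube $0<\re z_j<1-\re A$.

\begin{prop}\label{Pbeta}
Suppose that $a$ is not real and that $\re A<0$. Then in this tube
\begin{equation}\label{J}
J_q(z)=\Gamma_N(A)\sum_{\substack{I\subset\{1,\dots,N\}\\|I|=q}}\ \prod_{j\notin I}\frac{\Gamma(z_j)}{\Gamma(A+z_j)}
\prod_{i\in I}\frac{\Gamma(1-A-z_i)}{\Gamma(1-z_i)}\prod_{i\in I,\,j\notin I}\frac{\sin\pi(z_i-z_j+\theta)}{\sin\pi(z_i-z_j)} .
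\end{equation}
\end{prop}

The case $q=0$ is the classical beta integral of the cone \cite[Ch.~VII]{FK94}. When $\varphi_z$ is a power of the determinant,
$J_q$ is a Selberg integral with two groups of variables, of the kind studied by Dotsenko and Fateev \cite{DF85}. Complex powers of
the determinant on signature classes go back to Shintani \cite{Sh75}, and the first step below is in the spirit of Aomoto's proof of
the Selberg integral \cite{Ao87}.

\medskip
\noindent Proof. \quad
Define $\tau_q$ by
$$
J_q(z)=\Gamma_N(A)\,\tau_q(z)\prod_{j=1}^N\frac{\Gamma(z_j)\Gamma(1-A-z_j)}{\pi}.
$$
By the reflection formula, (\ref{J}) says that $\tau_q$ is equal to
$$
\sigma_q(z):=\sum_{|I|=q}\ \prod_{j\notin I}\sin\pi(z_j+A)\prod_{i\in I}\sin\pi z_i
\prod_{i\in I,\,j\notin I}\frac{\sin\pi(z_i-z_j+\theta)}{\sin\pi(z_i-z_j)} .
$$
Write $z=(z_1,z')$. We will show that $\tau_q$ is a linear combination of $e^{\pm i\pi z_1}$, and then find its value at two
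points. Let $J_q^\epsilon(z)=I_{q,a}[\varphi_ze^{-\epsilon\Tr W}/\det W]$. For $\epsilon>0$ this is holomorphic for all
$a\in\mathbb D$ and $\re z_j>0$.

\smallskip
\emph{Step 1: a difference equation.} Let $E={\rm diag}(1,0,\dots,0)$, and consider the vector field
$$
Y(W)=WE(\mathbb I-W)+(\mathbb I-W)EW=EW+WE-2WEW
$$
on the space of self-adjoint matrices. Its leading $k\times k$ block is the same expression in $W_k$. The derivatives along $Y$ are
therefore
$$
Y\log\det W_k=2(1-W_{11}),\quad Y\log|\det(\mathbb I-W)|=-2W_{11},\quad Y\Tr W=2(W-W^2)_{11}.
$$
The real linear map $H\mapsto gH+Hg^\dagger$ on self-adjoint matrices has trace $2d\re\Tr g$, so ${\rm div}\,Y=2d(1-2W_{11})$.

Now $P_z/\det W$ is a product of powers of the minors $\det W_k$, and the exponents sum to $z_1-d$. Suppose first that these
exponents and $a$ have real part greater than $1$. Then
$$
F=(P_z/\det W)\,|\det(\mathbb I-W)|^ae^{-\epsilon\Tr W},
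$$
extended by zero outside $\Omega_q$, is $C^1$ and decays exponentially. Also
$$
{\rm div}(FY)=2F\big(z_1-(z_1+A)W_{11}-\epsilon(W-W^2)_{11}\big).
$$
The integral of this vanishes, and $W_{11}P_z=P_{(z_1+1,z')}$. Hence
\begin{equation}\label{de}
z_1J_q^\epsilon(z_1,z')=(z_1+A)J_q^\epsilon(z_1+1,z')+\epsilon I_{q,a}[\kappa_ze^{-\epsilon\Tr W}],
\end{equation}
where $\kappa_z$ is the $K$-average of $(W-W^2)_{11}P_z/\det W$.

In terms of the eigenvalues, $W_{11}=\sum c_jx_j$ and $(W^2)_{11}=\sum c_jx_j^2$ with $c_j\ge0$. So $\kappa_z$ is admissible, and
locally uniformly in $z$
$$
\kappa_z^*\le C(1+\Tr W)\varphi_{\re(z_1+1,z')}/\det W .
$$
Consequently (\ref{de}) continues to all $a\in\mathbb D$ and $\re z_j>0$, and its right side is holomorphic for $\re z_1>-1$. The
last term tends to zero with $\epsilon$, by dominated convergence, provided $(z_1+1,z')$ lies in the tube.

For $\re A<0$ we conclude that $z_1J_q(z_1,z')=(z_1+A)J_q(z_1+1,z')$ when $0<\re z_1<-\re A$. Equivalently
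$\tau_q(z_1+1,z')=-\tau_q(z_1,z')$. The tube has width greater than one, so $\tau_q$ extends to an entire antiperiodic function of
$z_1$. By (\ref{bd}), (\ref{star}) and Stirling's formula it is $O(e^{2\pi|\im z_1|})$. Its Fourier series therefore contains only
$e^{\pm i\pi z_1}$.

\smallskip
\emph{Step 2: the value at $z_1=0$.} Parametrize $W$ by $W'=W_{N-1}$, the vector $v$ for which the last column of $W$ begins
with $W'v$, and $y=\det W/\det W'$. Then
$$
P_{(z',t)}(W)\frac{dW}{\det W}\propto P_{z'+\theta}(W')\frac{dW'}{\det W'}\,dv\,y^{t-1}dy ,
$$
where the power function on the right is that of size $N-1$. Choose $R$ lower triangular with $R^\dagger R=\mathbb I+vv^\dagger$. At
$y=0$ the nonzero eigenvalues of $W$ are those of $W''=RW'R^\dagger$. Changing variables from $W'$ to $W''$ only multiplies the
measure by a function of $v$ and $z'$.

Let $F$ be invariant, continuous up to the boundary of $\Omega$, and exponentially decaying. It follows that for positive $z'$
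$$
\lim_{t\to0^+}t\int\varphi_{(t,z')}(W)F(W)\frac{dW}{\det W}=c(z')\int\varphi_{z'+\theta}(W'')F(W''\oplus0)\frac{dW''}{\det W''},
$$
with $c(z')$ independent of $F$. The choice $F=e^{-\Tr W}$ and (\ref{gam}) show that
$c(z')=\prod_{j\ge2}\Gamma(z_j)/\Gamma(z_j+\theta)$.

Apply this to the left side of (\ref{de}), with $\re a>1$. Continue the resulting identity in $a$ and $z'$, and then let
$\epsilon\to0$. This gives
$$
AJ_q(1,z')=c(z')J_q^{(N-1)}(z'+\theta).
$$
The superscript indicates size $N-1$ with the same $a$, so that $A$ is replaced by $A-\theta$. It is understood that
$J_N^{(N-1)}=0$ and $J_0^{(0)}=1$. Since $\Gamma_N(A)=\Gamma(A)\Gamma_{N-1}(A-\theta)$ and $\tau_q(1,z')=-\tau_q(0,z')$, this reads
\begin{equation}\label{t0}
\tau_q(0,z')=\sin(\pi A)\,\tau_q^{(N-1)}(z'+\theta).
\end{equation}

\smallskip
\emph{Step 3: reflection.} The map $W\mapsto W^{-1}$ takes $\Omega_q$ to $\Omega_{N-q}$ and has Jacobian $(\det W)^{-2d}$. By
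(\ref{f1}) it turns the integral defining $J_q(z)$ into that defining $J_{N-q}(1-A-z)$. This is literally true when $\re a>-1$ and a
factor $e^{-\epsilon\Tr(W+W^{-1})}$ is inserted. Continuing in $a$ and letting $\epsilon\to0$ gives
\begin{equation}\label{t1}
\tau_q(z)=\tau_{N-q}(1-A-z).
\end{equation}

\smallskip
\emph{Step 4: comparison.} The function $\sigma_q$ is symmetric and has at most simple poles on $z_i=z_j$, so these poles cancel. It
is antiperiodic in $z_1$, and is $O(e^{\pi|\im z_1|})$. So it too is a linear combination of $e^{\pm i\pi z_1}$.

It satisfies (\ref{t1}), as is seen by replacing $I$ by its complement. It also satisfies (\ref{t0}). Indeed, at $z_1=0$ only the
terms with $1\notin I$ survive, and in these the last product converts each $\sin\pi z_i$ into $\sin\pi(z_i+\theta)$.

By induction on $N$, the difference $\tau_q-\sigma_q$ vanishes at $z_1=0$ for every $q$. By (\ref{t1}) it then vanishes at
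$z_1=1-A$. As $\sin\pi A\ne0$, it vanishes identically. \hfill$\square$

\section{Distribution of the counting function}
Introduce the contours and weights
$$
L_-:\ \re u=-\tfrac14,\qquad L_+:\ \re u=d-\tfrac34,\qquad
g_-(u)=\frac{\Gamma(-u)}{\Gamma(d-u)},\qquad g_+(u)=\frac{\Gamma(1+u-d)}{\Gamma(1+u)} .
$$
Both contours lie in the strip $-\theta<\re u<\theta N$, and all the $\rho_j$ lie between them.

\begin{prop}\label{Pcount}
Let $\beta=1,2$ or $4$, and let $p+q=N$. With $M$ as in (\ref{M}),
\begin{multline}\label{count}
\Pr(\NN(x)=p)=\frac{C_N\,x^{\theta N(N-1)/2}}{p!\,q!\prod_jM(\rho_j)}\int_{L_-^p}[du]\int_{L_+^q}[dv]\,
\prod_{i=1}^pg_-(u_i)M(u_i)x^{-u_i}\prod_{j=1}^qg_+(v_j)M(v_j)x^{-v_j}\\
\times\Delta_\theta(u)\Delta_\theta(v)\prod_{i=1}^p\prod_{j=1}^q(v_j-u_i)\frac{\Gamma(v_j-u_i+\theta)}{\Gamma(v_j-u_i+1-\theta)},
\end{multline}
where $C_N$ depends only on $N$ and $\beta$.
\end{prop}

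\noindent Proof. \quad
Suppose that $r\ge1$. Write $X_{r,s}=G_rX_0$, and condition on $W_0=X_0X_0^\dagger/x$. With $b=\theta(\nu_r+1)$, the eigenvalues
$x_j/x$ are then those of an invariant matrix with PDF
$$
f(W)\propto(\det W)^{b-1}\int_Ke^{-\Tr(WkW_0^{-1}k^\dagger)}\,dk .
$$
This function is admissible, and $f^*\le C(\det W)^{b-1}e^{-c\Tr W}$ for some $c>0$. Thus $I_{q,a}[f]$ is holomorphic on
$\mathbb D$, and $I_{q,0}[f]$ is the conditional probability that $\NN(x)=p$.

By (\ref{f2}) and (\ref{gam}),
$$
\hat f(u)=\varphi_u(W_0)\prod_{j=1}^N\frac{\Gamma(u_j+b)}{\Gamma(\rho_j+b)} .
$$
Up to powers, this decays like $e^{-\pi\sum|\im u_j|/2}$. So (\ref{inv}) applies, and we may translate all the variables together
to $L_-$. The decay also dominates the growth in (\ref{star}). For $a$ as in Proposition \ref{Pbeta} we may therefore apply
$I_{q,a}$ under the integral sign, to get
$$
I_{q,a}[f]=c_N\int_{L_-^N}\hat f(u)J_q(-u)\Delta_\theta(u)\,[du].
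$$

Substitute (\ref{J}). By symmetry the $\binom Nq$ terms contribute equally. Call the variables indexed by $I$ $v_1,\dots,v_q$, and
the others $u_1,\dots,u_p$. For a pair with $w=v_j-u_i$, the factors from $\Delta_\theta$ and from (\ref{J}) combine as
$$
\frac{\Gamma(\theta+w)\Gamma(\theta-w)}{\Gamma(w)\Gamma(-w)}\,\frac{\sin\pi(\theta-w)}{\sin(-\pi w)}
=w\,\frac{\Gamma(w+\theta)}{\Gamma(w+1-\theta)} .
$$
This has no poles for $\re w\ge0$. The one-variable factors are $g_\mp$ with $d$ replaced by $A$, and the factor
$\Gamma(1+v_j-A)/\Gamma(1+v_j)$ has no poles on or to the right of $L_-$. So we may translate the $v_j$ together to $L_+$.

Both sides are now holomorphic on the connected set $\mathbb D\cap\{\re a<1/4\}$, and we can set $a=0$. It remains to average over
$W_0$, using (\ref{M}) for $X_0$. The interchange of integrals is justified by $|\varphi_u|\le\varphi_{\re u}$. This gives
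(\ref{count}) with $C_N=N!\,c_N\Gamma_N(d)$.

If $r=0$ we apply this result to $X_{r,s}^{-1}$. The formula (\ref{count}) is unchanged by the replacements $x\mapsto1/x$,
$p\leftrightarrow q$ and $M(u)\mapsto M(d-1-u)$, as the substitution $u\leftrightarrow d-1-v$ shows. \hfill$\square$

\medskip
The factor coupling the two groups of variables is $w$ for $\beta=1$, $w^2$ for $\beta=2$, and $w^2(w^2-1)$ for $\beta=4$. That it is
a polynomial in the real case is the key to what follows.

\section{Pfaffian forms}
\subsection{The real case}
Let $\theta=1/2$. For $0\le k<N$ define
\begin{equation}\label{h}
h_k(u)=(-1)^{k(k+1)/2}\,\frac{\Psi(u)}{\Psi(k/2)}\,\frac{x^{k/2-u}}{u-k/2},
\end{equation}
and put $h_k=0$ for $k\ge N$. With all integrals along $L_-$, let
\begin{equation}\label{ent}
\begin{gathered}
\alpha_k=\int\cos(\pi u)h_k(u)\,[du],\qquad\omega_k=\int\sin(\pi u)h_k(u)\,[du]-\chi_{k\ \rm odd},\\
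D_{jk}=\iint\tan\pi(u-v)\cos(\pi u)\cos(\pi v)h_j(u)h_k(v)\,[du][dv],
\end{gathered}
\end{equation}
where $\chi$ denotes an indicator. The single integrals are Meijer $G$-functions. Let $B$ be the antisymmetric matrix whose entry
$B_{jk}$, for $j<k$, is $1$ if $j$ is even and $k$ is odd, and $0$ otherwise.

\begin{prop}\label{Preal}
Let $\beta=1$, and let $N'$ be whichever of $N$ and $N+1$ is even. Then
\begin{equation}\label{real}
\langle\xi^{\NN(x)}\rangle=\Pf\Big[B_{jk}+(\xi^2-1)D_{jk}+(\xi-1)(\alpha_j\omega_k-\alpha_k\omega_j)\Big]_{j,k=0,\dots,N'-1}.
\end{equation}
\end{prop}

\noindent Proof. \quad
In this proof $\propto$ means equality up to a factor independent of $\xi$ and $p$. Since $\Pf B=1$, both sides of (\ref{real})
equal $1$ at $\xi=1$, and it suffices to show that they are proportional.

For $\theta=1/2$ we have $\Delta_\theta(u)=\prod_{i<j}(u_j-u_i)\tan\pi(u_i-u_j)$. So the second line of (\ref{count}) is the
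Vandermonde product in all $N$ variables $(w_1,\dots,w_N)=(u,v)$, multiplied by
$$
\prod_{i<j}\tan\pi(u_i-u_j)\prod_{i<j}\tan\pi(v_i-v_j).
$$
With $\Pi(u)=\prod_{k=0}^{N-1}(u-k/2)$, the Vandermonde product is proportional to $\det[\Pi(w_i)/(w_i-k/2)]$. The duplication and
reflection formulas give
$$
g_-(u)M(u)\Pi(u)\propto\Psi(u)\cos\pi u,\qquad
\frac{g_+(u)}{g_-(u)}=\begin{cases}(-1)^{N/2-1}\tan\pi u,&N\text{ even},\\(-1)^{(N+1)/2},&N\text{ odd}.\end{cases}
$$

Introduce anticommuting generators $e_0,\dots,e_{N-1}$, and write $[\,\cdot\,]$ for the coefficient of $e_0\cdots e_{N-1}$. We
identify a vector $\alpha$ with $\sum\alpha_ke_k$ and an antisymmetric matrix $D$ with $\sum_{j<k}D_{jk}e_je_k$. For $N$ even,
$\Pf D=[\exp D]$. Put
$$
\eta(u)=\sum_kh_k(u)e_k,\qquad{\sf e}=\sum_{k\ \rm even}e_k,\qquad{\sf o}=\sum_{k\ \rm odd}e_k .
$$
The determinant, together with the factors $\Psi(w_i)x^{-w_i}/\Pi(w_i)$, is proportional to $[\eta(w_1)\cdots\eta(w_N)]$. Between
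$L_-$ and $L_+$, the function $\cos(\pi u)\eta(u)$ has poles only at $u=k/2$ with $k$ even, where the residue is $e_k$. The function
$\sin(\pi u)\eta(u)$ has poles only at $u=k/2$ with $k$ odd, where the residue is $-e_k$. In particular
\begin{equation}\label{plus}
\int_{L_+}\sin(\pi u)\eta(u)[du]=\omega,\qquad\int_{L_+}\cos(\pi u)\eta(u)[du]=\alpha+{\sf e}.
\end{equation}

We use Schur's identity $\prod_{i<j}\frac{y_i-y_j}{y_i+y_j}=\Pf\big[\frac{y_i-y_j}{y_i+y_j}\big]$ with $y_j=e^{2\pi iu_j}$. It shows that
$\prod_{i<j}\tan\pi(u_i-u_j)$ equals $\Pf[\tan\pi(u_i-u_j)]$ for $p$ even. For $p$ odd it equals $(-1)^{(p-1)/2}$ times the same
Pfaffian bordered by ones. Expanding the Pfaffians, as in de Bruijn's theorem \cite{dB55}, gives
\begin{equation}\label{dB}
\sum_{p\ge0}\frac{\xi^p}{p!}\int_{L_-^p}\prod_{i<j}\tan\pi(u_i-u_j)\prod_{i=1}^p\cos(\pi u_i)\eta(u_i)\,[du]
=e^{\xi^2D}+\xi\alpha\,e^{-\xi^2D}.
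\end{equation}
The variables $v_j$ are treated in the same way. For $c=\sin$ or $\cos$, write
$$
D^c_\pm=\frac12\iint_{L_\pm}\tan\pi(u-v)\,c(\pi u)c(\pi v)\,\eta(u)\eta(v)\,[du][dv],
$$
so that $D=D_-^{\cos}$.

\smallskip
\emph{$N$ even.} In the product of (\ref{dB}) and its analogue on $L_+$, the term with $p$ and $q$ both odd has a sign
$(-1)^{N/2-1}$ from the exponentials. This cancels the sign in $g_+/g_-$. Since $(\alpha\omega)^2=0$, we get
\begin{equation}\label{ev}
\langle\xi^{\NN(x)}\rangle\propto\big[\exp(\xi^2D+\xi\alpha\omega+D_+^{\sin})\big].
\end{equation}

Now move both contours in $D_+^{\sin}$ to $L_-$. We keep them less than $1/2$ apart, so that no pole of the tangent is met. For $k$
odd, $\tan\pi(k/2-v)\sin\pi v=\cos\pi v$. So passing the point $k/2$ contributes $-e_k$ times the integral of $\cos(\pi v)\eta(v)$
along a line just to the left of $k/2$. There is no double residue, because $e_k^2=0$. Hence
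$$
D_+^{\sin}=D_-^{\sin}-\sum_{k\ \rm odd}e_k\Big(\alpha+\sum_{j<k,\ j\ \rm even}e_j\Big)=D_-^{\sin}+\alpha{\sf o}+B .
$$
Next, $\tan\pi(u-v)(\cos\pi u\cos\pi v+\sin\pi u\sin\pi v)=\sin\pi(u-v)$, and this shows that
$D+D_-^{\sin}=-\alpha(\omega+{\sf o})$. Therefore $D_+^{\sin}=B-D-\alpha\omega$, and (\ref{ev}) becomes (\ref{real}).

\smallskip
\emph{$N$ odd.} Now exactly one of $p$ and $q$ is odd. The same multiplication, with (\ref{plus}), gives
$$
\langle\xi^{\NN(x)}\rangle\propto\big[(\xi\alpha-\alpha-{\sf e})\exp(D_+^{\cos}-\xi^2D)\big].
$$
For $k$ even, $\tan\pi(k/2-v)\cos\pi v=-\sin\pi v$. So moving the contours gives
$$
D_+^{\cos}=D-\sum_{k\ \rm even}e_k\Big(\omega+{\sf o}-\sum_{j<k,\ j\ \rm odd}e_j\Big)=D-{\sf e}\omega-B .
$$
Multiples of the prefactor can be added to the exponent at will, so there we may replace ${\sf e}$ by $(\xi-1)\alpha$. Changing the
sign of the exponent only changes the overall sign. Thus
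$$
\langle\xi^{\NN(x)}\rangle\propto\big[({\sf e}-(\xi-1)\alpha)\exp\big(B+(\xi^2-1)D+(\xi-1)\alpha\omega\big)\big].
$$
This is a Pfaffian bordered by the column ${\sf e}-(\xi-1)\alpha$. Since $h_N=0$ and $\omega_N=-1$, that is exactly the column $k=N$
in (\ref{real}). \hfill$\square$

\begin{cor}\label{Creal}
Let $\beta=1$. Put $Z_{jk}=(\xi^2-1)D_{jk}+(\xi-1)(\alpha_j\omega_k-\alpha_k\omega_j)$ for $j,k\ge0$, and $Z_{-1,k}=0$. Then
\begin{equation}\label{det1}
\langle\xi^{\NN(x)}\rangle^2=\det\big[\delta_{jk}+Z_{j-1,k}-Z_{j+1,k}\big]_{j,k=0,\dots,N'-1}.
\end{equation}
The eigenvalue density is given, with all integrals along $L_-$, by
\begin{multline}\label{dens}
x\rho_{(1)}(x)=\frac1{\Psi(0)}\int\cos(\pi u)\Psi(u)x^{-u}\,[du]\\
-2\sum_{k=0}^{N-2}\frac{(-1)^kx^{k+1/2}}{\Psi(\frac k2)\Psi(\frac{k+1}2)}
\iint\frac{\tan\pi(u-v)\cos\pi(u+v)}{(2u-k)(2u-k-1)}\,\Psi(u)\Psi(v)x^{-u-v}\,[du][dv].
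\end{multline}
\end{cor}

\noindent Proof. \quad
Direct multiplication shows that the only nonzero entries of $B^{-1}$ are $(B^{-1})_{k+1,k}=1$ and $(B^{-1})_{k,k+1}=-1$. As
$Z_{N',k}=0$, squaring (\ref{real}) gives (\ref{det1}). Differentiating at $\xi=1$,
$$
\langle\NN(x)\rangle=\sum_{k=0}^{N'-2}(2D_{k,k+1}+\alpha_k\omega_{k+1}-\alpha_{k+1}\omega_k).
$$
The terms containing $\chi_{k\ \rm odd}$ telescope to $-\alpha_0$. For the others we use
$$
2\tan\pi(u-v)\cos\pi u\cos\pi v-\sin\pi(u-v)=\tan\pi(u-v)\cos\pi(u+v),
$$
and find
$$
\langle\NN(x)\rangle=-\alpha_0+\sum_{k=0}^{N-2}\iint\tan\pi(u-v)\cos\pi(u+v)h_k(u)h_{k+1}(v)\,[du][dv].
$$
Now apply $x\,d/dx$, which multiplies $h_k(u)$ by $k/2-u$. Interchanging $u$ and $v$ in one of the two resulting terms gives
(\ref{dens}). \hfill$\square$

\medskip
As a check, take the classical case $r=1$, $s=0$, $\nu_1=1$, for which $\Pr(x_1>x)=e^{-Nx}$. Closing the contours to the left gives
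$\langle\NN(x)\rangle=Nx-N^2x^2/2+O(x^3)$ and $D_{01}\sim N(N^2-1)x^3/18$ as $x\to0$. The latter agrees with the leading form of
$\Pr(\NN(x)=2)$ given by the Laguerre form of the Selberg integral.

\subsection{The quaternion case}
Let $\theta=2$, and put $b_j=(-1)^j\Psi(j)x^{-j}$. Let $\tilde B$ be the antisymmetric tridiagonal matrix with
$\tilde B_{j,j+1}=b_j$, and define
\begin{equation}\label{Dt}
\tilde D_{jk}=\frac{k-j}\pi\int_{L_-}\frac{\sin(\pi u)\,\Psi(u)x^{-u}}{(u-j)(u-j+1)(u-k)(u-k+1)}\,[du].
\end{equation}

\begin{prop}\label{Pquat}
For $\beta=4$,
\begin{equation}\label{quat}
\langle\xi^{\NN(x)}\rangle=\frac{\Pf\big[\tilde B_{jk}+(\xi-1)\tilde D_{jk}\big]_{j,k=0,\dots,2N-1}}{b_0b_2\cdots b_{2N-2}} .
\end{equation}
\end{prop}

\noindent Proof. \quad
Here $g_+(u)=-g_-(u)=1/\prod_{n=0}^{2N-2}(u-n)$. In the second line of (\ref{count}), every pair of variables with difference $w$
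contributes $w^2(w^2-1)$. This line is therefore the Vandermonde product in the $2N$ variables $w_1,w_1+1,\dots,w_N,w_N+1$.

Write it as a determinant in the polynomials $\Pi(u)/(u-j)$, where now $\Pi(u)=\prod_{j=0}^{2N-1}(u-j)$, and apply de Bruijn's
theorem. We have $g_+(u)M(u)\Pi(u)\Pi(u+1)\propto\Psi(u)\sin\pi u$, and
$$
\frac1{(u-j)(u+1-k)}-\frac1{(u-k)(u+1-j)}=\frac{j-k}{(u-j)(u-j+1)(u-k)(u-k+1)} .
$$
It follows that $\langle\xi^{\NN(x)}\rangle\propto\Pf[\xi\tilde D-\tilde D^+]$, where $\tilde D^+$ is (\ref{Dt}) taken along $L_+$.

For $j<k$, the zeros of $\sin\pi u$ cancel every pole of the integrand between $L_-$ and $L_+$, unless $k=j+1$. In that case there
is one simple pole, at $u=j$, with residue $-b_j$. Thus $\tilde D^+=\tilde D-\tilde B$. Normalizing at $\xi=1$ gives (\ref{quat}).
\hfill$\square$

\medskip
The inverse of $\tilde B$ is again explicit. Above the diagonal its only nonzero entries are
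\begin{equation}\label{Binv}
(\tilde B^{-1})_{jk}=-\frac{b_{j+1}b_{j+3}\cdots b_{k-2}}{b_jb_{j+2}\cdots b_{k-1}},\qquad j\text{ even},\quad k\text{ odd}.
\end{equation}
So the square of the generating function, and the integrated density, are
\begin{equation}\label{det4}
\langle\xi^{\NN(x)}\rangle^2=\det\big[\mathbb I+(\xi-1)\tilde B^{-1}\tilde D\big],\qquad
\langle\NN(x)\rangle=-\sum_{j<k}(\tilde B^{-1})_{jk}\tilde D_{jk}.
\end{equation}

\section{Scaled limits}
\subsection{The hard edge, and the limit of many factors}
In (\ref{det1}) and (\ref{det4}), $N$ enters only through the size of the determinant and the second product in (\ref{Psi}). This
makes it easy to take $N\to\infty$. For an infinite matrix $T$ with $\sum_j\sup_k|T_{jk}|<\infty$, we write $\det(\mathbb I+T)$ for the
Fredholm determinant, defined as the sum of all finite principal minors of $T$. The sum converges absolutely by Hadamard's
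inequality.

\begin{prop}\label{Plim}
Let $\beta=1$ or $4$. Fix $r$ and $\nu_1,\dots,\nu_r$, and allow $s$ and the $\mu_l$ to depend on $N$. Put $m_l=\theta(N+\mu_l)$,
and suppose that
$$
\sum_{l=0}^s\frac1{m_l}\to\tau\in[0,\infty),\qquad\text{where }r\ge2\text{ or }\tau>0 .
$$
Let $\lambda_N=\exp\sum_{l=0}^s\psi(m_l)$, with $\psi$ the digamma function.

Then for every $x>0$ the random variable $\NN(x/\lambda_N)$ converges in distribution. The square of the limiting generating function
is the Fredholm determinant given by (\ref{det1}) for $\beta=1$, and by (\ref{det4}) for $\beta=4$, where the indices now run over all
nonnegative integers and $\Psi$ is replaced by
\begin{equation}\label{Pinf}
\Psi_\infty(u)=e^{\tau u^2/2}\prod_{l=0}^r\Gamma\big(u+\theta(\nu_l+1)\big).
\end{equation}
For $\beta=1$ the scaled density $\lambda_N^{-1}\rho_{(1)}(x/\lambda_N)$ converges to the function given by (\ref{dens}), with
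$\Psi_\infty$ in place of $\Psi$ and the sum extended to infinity.
\end{prop}

\noindent Proof. \quad
The formulas are unchanged if $\Psi$ is multiplied by a constant. So replacing $x$ by $x/\lambda_N$ has the same effect as replacing
$\Psi$ by
$$
\Psi_N(u)=Q_N(u)\prod_{l=0}^r\Gamma\big(u+\theta(\nu_l+1)\big),\qquad
Q_N(u)=\prod_{l=0}^s\frac{\Gamma(m_l-u)}{\Gamma(m_l)}e^{u\psi(m_l)} .
$$
Since $\psi'(m)\sim1/m$ and $\psi''(m)=O(m^{-2})$, Taylor's theorem shows that $Q_N(u)\to e^{\tau u^2/2}$ pointwise. We need two
uniform bounds.

First, the convexity of $\log\Gamma$ gives $Q_N(t)\ge1$ for $0\le t<\theta N$. Hence $\Psi_N(t)\ge c\,\Gamma(t+\theta)$ on this range,
with $c>0$ independent of $N$.

Second, on $L_-$ we have $|Q_N(u)|\le Q_N(-1/4)\le C$. Moreover, for $y>0$,
$$
-\frac d{dy}\log|\Gamma(m+iy)|=\sum_{j\ge0}\frac y{(m+j)^2+y^2}\ge\arctan\frac ym .
$$
So for any fixed $y_0$ and $|\im u|\ge y_0$, the function $|Q_N|$ decays at the exponential rate at least
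$\sum_l\arctan(y_0/(m_l+1/4))$, and this tends to $\tau y_0$. If $\tau>0$ we take $y_0$ large. If $r\ge2$ we use instead the three or
more gamma functions in $\Psi_N$. In either case, for large $N$,
$$
e^{\pi|\im u|}|\Psi_N(u)|\le Ce^{-|\im u|},\qquad u\in L_- .
$$
Dominated convergence now shows that every entry in (\ref{ent}) and (\ref{Dt}) converges to its value for $\Psi_\infty$.

For $\beta=1$, put $a_k=x^{k/2}/\Gamma((k+1)/2)$, a summable sequence. The two bounds give
$$
|\alpha_k|+|\omega_k+\chi_{k\ \rm odd}|\le Ca_k,\qquad|D_{jk}|\le Ca_ja_k .
$$
In $Z_{j-1,k}-Z_{j+1,k}$, the indicator functions in $\omega_{j-1}$ and $\omega_{j+1}$ cancel unless $j=0$. So row $j$ of this matrix is
bounded by a summable sequence in $j$, uniformly in $N$ and $k$, and locally uniformly in $\xi$.

For $\beta=4$ the entries $\tilde D_{jk}$ are uniformly bounded. Since $|b_j|$ is log-convex in $j$, the entry (\ref{Binv}) is at most
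$|b_jb_{k-1}|^{-1/2}$ in modulus, and $|b_j|\ge c\,\Gamma(j+2)x^{-j}$. So the entries of $\tilde B^{-1}\tilde D$ converge, and its rows
have the same kind of bound.

In both cases Hadamard's inequality and dominated convergence show that the determinants converge, locally uniformly in $\xi$. The
generating functions are thus locally bounded. They are nonnegative on $[0,1]$, so they converge there. By Vitali's theorem they
converge on all of $\mathbb C$, and the limit equals $1$ at $\xi=1$. This proves the convergence in distribution. The same two bounds
dominate the series (\ref{dens}). \hfill$\square$

\subsection{Discussion}
For fixed $s$ and $\{\mu_l\}$ we have $\tau=0$ and $\lambda_N\sim(\theta N)^{s+1}$. This is the hard edge scaling. The limit does not
depend on the inverse factors, just as was found for $\beta=2$ in \cite{Fo14}. Proposition \ref{Plim} thus gives the real and
quaternion counterparts of the distributions defined by the Meijer $G$-kernel of \cite{KZ14}. For example, the smallest eigenvalue for a
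product of $r\ge2$ square real Gaussian matrices has
$$
\lim_{N\to\infty}\Pr\Big(x_1>\frac{2x}N\Big)=\det\big[\delta_{jk}+Z_{j-1,k}-Z_{j+1,k}\big]_{j,k\ge0}^{1/2}\Big|_{\xi=0},
\qquad\Psi_\infty(u)=\Gamma(u+\tfrac12)^{r+1}.
$$
This extends Edelman's law from one factor to any number. The case $r=1$, $\tau=0$ is that of the classical Bessel kernels. We
have excluded it because the limiting integrals then need not converge absolutely.

Inverting (\ref{X}) interchanges the two kinds of factor. So the case $r=0$, $\tau>0$ of Proposition \ref{Plim} describes the largest
singular values of a product of $s\sim\theta\tau N$ Gaussian matrices, that is, its top finite time Lyapunov exponents. These are the
real and quaternion counterparts of the transition laws of \cite{ABK19,LWW23}.

The proofs of Propositions \ref{Pcount}--\ref{Pquat} use little about the factors other than $G_r$. All that matters is that their
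spherical transform factorizes as in (\ref{M}), with $M$ holomorphic in the strip. Truncations of Haar distributed orthogonal or
symplectic matrices can therefore be included in the product. Each one multiplies $\Psi$ by a ratio of two gamma functions.

We have not shown that the eigenvalues form a Pfaffian point process, and our formulas do not give the correlation functions
$\rho_{(k)}$ for $k\ge2$. These require counting at several levels at once. The vector field in the proof of Proposition
\ref{Pbeta} preserves only one level, so a further idea is needed.

\begin{thebibliography}{99}
\small
\bibitem{Ah22} A.~Ahn, \emph{Fluctuations of $\beta$-Jacobi product processes}, Probab. Theory Related Fields \textbf{183} (2022), 57--123.
\bibitem{ABK19} G.~Akemann, Z.~Burda and M.~Kieburg, \emph{From integrable to chaotic systems: universal local statistics of Lyapunov exponents}, EPL \textbf{126} (2019), 40001.
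\bibitem{AI15} G.~Akemann and J.R.~Ipsen, \emph{Recent exact and asymptotic results for products of independent random matrices}, Acta Phys. Polon. B \textbf{46} (2015), 1747--1784.
\bibitem{AIK13} G.~Akemann, J.R.~Ipsen and M.~Kieburg, \emph{Products of rectangular random matrices: singular values and progressive scattering}, Phys. Rev. E \textbf{88} (2013), 052118.
\bibitem{AKW13} G.~Akemann, M.~Kieburg and L.~Wei, \emph{Singular value correlation functions for products of Wishart random matrices}, J. Phys. A \textbf{46} (2013), 275205.
\bibitem{Ao87} K.~Aomoto, \emph{Jacobi polynomials associated with Selberg integrals}, SIAM J. Math. Anal. \textbf{18} (1987), 545--549.
\bibitem{BS09} A.~Borodin and E.~Strahov, \emph{Correlation kernels for discrete symplectic and orthogonal ensembles}, Comm. Math. Phys. \textbf{286} (2009), 933--977.
\bibitem{dB55} N.G.~de Bruijn, \emph{On some multiple integrals involving determinants}, J. Indian Math. Soc. \textbf{19} (1955), 133--151.
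\bibitem{DF85} V.S.~Dotsenko and V.A.~Fateev, \emph{Four-point correlation functions and the operator algebra in 2D conformal invariant theories with central charge $C\le1$}, Nuclear Phys. B \textbf{251} (1985), 691--734.
\bibitem{Ed88} A.~Edelman, \emph{Eigenvalues and condition numbers of random matrices}, SIAM J. Matrix Anal. Appl. \textbf{9} (1988), 543--560.
\bibitem{FK94} J.~Faraut and A.~Kor\'anyi, \emph{Analysis on symmetric cones}, Oxford University Press, 1994.
\bibitem{Fo10} P.J.~Forrester, \emph{Log-gases and random matrices}, Princeton University Press, 2010.
\bibitem{Fo14} P.J.~Forrester, \emph{Eigenvalue statistics for product complex Wishart matrices}, J. Phys. A \textbf{47} (2014), 345202.
\bibitem{FI16} P.J.~Forrester and J.R.~Ipsen, \emph{Real eigenvalue statistics for products of asymmetric real Gaussian matrices}, Linear Algebra Appl. \textbf{510} (2016), 259--290.
\bibitem{FRS26} P.J.~Forrester, A.A.~Rahman and B.-J.~Shen, \emph{The random matrix hard edge --- applications, exact PDFs and large $N$ expansions}, arXiv:2611.10990.
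\bibitem{GM20} V.~Gorin and A.W.~Marcus, \emph{Crystallization of random matrix orbits}, Int. Math. Res. Not. (2020), 883--913.
\bibitem{IK14} J.R.~Ipsen and M.~Kieburg, \emph{Weak commutation relations and eigenvalue statistics for products of rectangular random matrices}, Phys. Rev. E \textbf{89} (2014), 032106.
\bibitem{Ki15} M.~Kieburg, \emph{Supersymmetry for products of random matrices}, Acta Phys. Polon. B \textbf{46} (2015), 1709--1728.
\bibitem{KK16} M.~Kieburg and H.~K\"osters, \emph{Exact relation between singular value and eigenvalue statistics}, Random Matrices Theory Appl. \textbf{5} (2016), 1650015.
\bibitem{KZ14} A.B.J.~Kuijlaars and L.~Zhang, \emph{Singular values of products of Ginibre random matrices, multiple orthogonal polynomials and hard edge scaling limits}, Comm. Math. Phys. \textbf{332} (2014), 759--781.
\bibitem{LWW23} D.-Z.~Liu, D.~Wang and Y.~Wang, \emph{Lyapunov exponent, universality and phase transition for products of random matrices}, Comm. Math. Phys. \textbf{399} (2023), 1811--1855.
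\bibitem{Sh75} T.~Shintani, \emph{On zeta-functions associated with the vector space of quadratic forms}, J. Fac. Sci. Univ. Tokyo Sect. IA \textbf{22} (1975), 25--65.
\end{thebibliography}

\end{document}
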